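\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\begin{document}

\title{Decomposition of locally planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edge-width of a graph embedded in a surface is the length of its shortest non-contractible cycle. We prove that, on every surface, each graph of sufficiently large edge-width can be decomposed into a $4$-colorable graph and a matching. Equivalently, locally planar graphs are $1$-defective $4$-colorable. Neither the number of colors nor the defect can be reduced. This answers, for large edge-width and on all surfaces, a question about toroidal graphs raised by Cowen, Goddard and Jesurum in 1997. The proof does not use the Four Color Theorem.
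\end{abstract}

\section{Introduction}

To \emph{decompose} a graph is to partition its edges into subgraphs of prescribed kinds. Decompositions in which one part is a matching are closely tied to defective coloring. A vertex coloring is \emph{$d$-defective} if every color class induces a subgraph of maximum degree at most $d$. So a graph is $1$-defective $k$-colorable exactly when it decomposes into a $k$-colorable graph and a matching.

In the plane, setting aside a matching often saves a color. Cowen, Cowen and Woodall \cite{CCW} proved, without the Four Color Theorem, that planar graphs are $1$-defective $4$-colorable. They also found planar graphs that are not $1$-defective $3$-colorable. Cushing and Kierstead \cite{CK} extended the positive result to list coloring, and Grytczuk and Zhu \cite{GZ} decomposed every planar graph into a $4$-choosable graph and a matching. Xu and Zhu \cite{XZ} showed that, in the absence of triangles, the first part can be made $2$-degenerate.

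Much less is known on other surfaces. Cowen, Goddard and Jesurum \cite{CGJ} proved that toroidal graphs are $1$-defective $5$-colorable, and asked whether four colors suffice. The question has remained open; see \cite{KMSS}. It is natural to ask it on every surface for \emph{locally planar} graphs, that is, graphs whose edge-width is large in terms of the surface. Thomassen \cite{T93} proved that such graphs are $5$-colorable, and triangulations found by Fisk \cite{Fisk} show that they need not be $4$-colorable. For four colors, Han and Zhu \cite{HZ} obtained defect $2$, even for online list coloring. Dvo\v{r}\'ak and Norin \cite{DN} obtained monochromatic components whose size is bounded in terms of the genus, with no assumption on the edge-width. The density bound of Hendrey and Wood \cite{HW} gives defect $1$ only for maximum average degree below $16/3$, whereas large triangulations have average degree about $6$.

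In this paper, we show that a matching is always enough to save the fifth color.

\begin{theorem}\label{main}
Every graph embedded in a closed surface of Euler genus $g$ with edge-width at least $10^8\cdot 3^g$ can be decomposed into a $4$-colorable graph and a matching.
\end{theorem}

\begin{corollary}
Locally planar graphs are $1$-defective $4$-colorable. That is, they have $4$-colorings whose monochromatic components have at most two vertices.
\end{corollary}

By the examples in \cite{CCW,Fisk}, both the number of colors and the defect are best possible. We do not optimize the edge-width. We do not settle the question of \cite{CGJ} for toroidal graphs of small edge-width, and our proof does not apply to list coloring.

Our planar tool is a partition into two induced subgraphs whose only cycles are triangles. Such partitions are due to Thomassen \cite{T95}, and were derived from Tutte paths by Knauer, Rambaud and Ueckerdt \cite{KRU}. The idea of solving the inside of a cycle first, and then redoing the parts cut off by short paths, comes from proofs of Tutte path theorems \cite{T83,TY}. The main difficulty on a surface is that, after cutting along a cycle, both sides compete for the single defect allowed at each vertex of the cycle. We therefore cut along a chain of large discs joined by single edges. The competition is then confined to these edges, and we show that it can be absorbed in a few layers around the chain.

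All graphs are finite and simple. A \emph{triangulated surface} is a graph embedded in a compact surface so that all faces are triangles and the boundary, if any, consists of disjoint cycles of the graph. If the surface is a disc, it is a \emph{near-triangulation}. We write $\chi$ for the Euler characteristic. A walk with both ends on the boundary is \emph{essential} if it is not homotopic, with fixed ends, to a walk in the boundary. The boundary vertices and edges of a plane graph are those on its infinite face.

From now on, a \emph{coloring} is a $1$-defective coloring with colors $1,2,3,4$. A vertex is \emph{clean} if no neighbor has its color. The colors form two \emph{pairs}: vertices colored from $\{1,2\}$ are \emph{low}, and vertices colored from $\{3,4\}$ are \emph{high}. A \emph{low component} is a component of the subgraph induced by the low vertices, and high components are defined likewise. To \emph{switch} such a component is to exchange its two colors.

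\begin{definition}
Assume that each boundary cycle of a triangulated surface $H$ is assigned one of the two pairs, called its \emph{restricted pair}. In a coloring of $H$, a boundary vertex is \emph{restricted} if its color lies in the restricted pair of its cycle, and \emph{free} otherwise. The coloring is \emph{good} if
\begin{enumerate}[label=(\arabic*)]
\item every restricted vertex is clean, and
\item no low or high component contains two restricted vertices.
\end{enumerate}
For a set $Z$ of boundary vertices, $(H,Z)$ is \emph{solvable} if $H$ has a good coloring in which all vertices of $Z$ are free. Good colorings of plane graphs are defined in the same way, with restricted pair $\{1,2\}$.
\end{definition}

Switching preserves goodness. By (2), we can use it to give each restricted vertex either color of its pair, independently. We deduce Theorem \ref{main} from the following result.

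\begin{theorem}\label{tech}
Let $k\ge0$ be an integer and $M=10^7\cdot3^k$. Let $H$ be a connected triangulated surface with non-empty boundary and $\chi(H)\ge 1-k$, whose boundary cycles all have the same restricted pair. Assume that every non-contractible cycle has length at least $2M$, and every essential walk has length at least $M$. If $Z$ contains at most one vertex of each boundary cycle, then $(H,Z)$ is solvable.
\end{theorem}

\section{Cells and layers}

We prove Theorem \ref{tech} by removing thin layers along the boundary. This section describes a layer and how to color it. We use three lemmas on plane graphs, whose proofs are postponed to Section \ref{planar}.

\begin{lemma}\label{three}
Let $S$ be a set of at most three boundary vertices of a plane graph $D$, and let $s\in S$. Then $D$ has a good coloring in which $S$ is high and $s$ is clean.
\end{lemma}

\begin{lemma}\label{triangle}
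If a plane graph $D$ is bounded by a triangle, then every coloring of the triangle extends to a coloring of $D$ in which no interior vertex has the color of a neighbor on the triangle.
\end{lemma}

Filling a triangle in this way keeps clean vertices clean and joins no two low or high components. So it preserves goodness, and we may assume when convenient that contractible triangles bound faces.

\begin{definition}
A \emph{cell} is a near-triangulation $D$ with three consecutive boundary vertices $x,z,y$. We call $x,y$ its \emph{joints} and $z$ its \emph{cap}. A good coloring of $D$ is \emph{admissible} if $x$ and $y$ are high. A boundary vertex $w\ne z$ is \emph{exceptional} if $xy,xw,yw\in E(D)$.
\end{definition}

\begin{lemma}\label{cell}
Let $D$ be a cell with joints $x,y$ and cap $z$, and let $w\neq z$ be a boundary vertex. Prescribe whether $z$ is low or high. Subject to this, $D$ has the following admissible colorings.
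\begin{enumerate}[label=(\alph*)]
\item If $w$ is not exceptional, one in which $w$ is high and a prescribed joint is clean.
\item If $w$ is exceptional or $w=x$, two in which $w$ is high, one giving $x,y$ the same color and one giving them different colors.
\item If $z$ is low or $xy\notin E(D)$, one in which both joints are clean.
\item If $z$ is low, one in which both ends of a prescribed boundary edge not incident with $z$ have color $3$.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $B$ be a boundary cycle of a triangulated surface $H$. A \emph{layer} at $B$ is an annulus between $B$ and a cycle $B'$ disjoint from the boundary, such that every edge of $B'$ lies in a face of the annulus whose third vertex is on $B$. To \emph{peel} the layer is to delete the annulus, keeping $B'$ as a boundary cycle. The restricted pair of $B'$ is opposite to that of $B$.
\end{definition}

The third vertices in this definition are the \emph{joints} of the layer. As we go once around $B'$, they go once around $B$. Suppose the two edges of $B'$ at a vertex $z$ have third vertices $x$ and $y$. If $x=y$, then $x$ is the only neighbor of $z$ that is deleted, and we call $z$ \emph{plain}. If $x\neq y$, then the path $xzy$ and a subpath of $B$ bound a cell with cap $z$. Thus a layer consists of a cyclic sequence of at least two cells, with a fan of triangles at each joint. The joints and caps form a cycle homotopic to $B$.

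\begin{observation}\label{exist}
The following hold.
\begin{enumerate}[label=(\arabic*)]
\item Every annulus between $B$ and a cycle disjoint from the boundary contains a layer at $B$.
\item Let $\rho\ge1$, and let $s$ be a vertex of a connected triangulated surface other than the sphere, at distance more than $\rho$ from the boundary. If all closed walks through $s$ of length at most $2\rho+1$ are contractible, then some cycle of vertices at distance $\rho$ from $s$ bounds a disc containing $s$.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), choose $B'$ in the annulus, disjoint from $B$ and going around it, with the fewest faces between $B$ and $B'$. If a face on an edge of $B'$ had its third vertex outside $B$, we could move $B'$ across that face. For (2), a breadth-first search tree shows that all cycles within distance $\rho$ of $s$ are contractible. So the subgraph induced by these vertices lies in a disc, and we take the outer cycle of its block containing $s$.
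\end{proof}

In the next two lemmas, $B$ has restricted pair $\{1,2\}$. For the other pair, the words low and high are exchanged. Fix a layer at $B$ and a set $Z\subseteq V(B)$ such that each cell contains at most one vertex of $Z$ other than its joints. A cell containing such a vertex is \emph{loaded}. Assume that each cap has been declared low or high. A cell is \emph{flexible} if it is unloaded or contains an exceptional vertex of $Z$. It is \emph{light} if it is unloaded and Lemma \ref{cell}(c) applies to it.

\begin{lemma}\label{round}
Assume that some cells are called \emph{heavy}, so that every cell with an exceptional vertex of $Z$ is heavy and some heavy cell is flexible. Assume also that each stretch of cells strictly between cyclically consecutive heavy cells contains a light cell. Then the cells have admissible colorings, with caps as declared, such that
\begin{enumerate}[label=(\arabic*)]
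\item $Z$ is high, and both joints of every light cell that is not heavy are clean;
\item each joint has the same color in its two cells, and is clean in at least one of them.
\end{enumerate}
Moreover, let $F$ be a set of edges of $B$ lying in distinct unloaded heavy cells with low caps, with another flexible heavy cell between any two consecutive ones. Then all ends of edges of $F$ can be given color $3$.
\end{lemma}

\begin{proof}
Fix one light cell in each stretch. Color all light cells of the stretch by Lemma \ref{cell}(c). Color each of its other cells by Lemma \ref{cell}(a), keeping clean the joint farther from the fixed light cell. Every joint is now clean in one of its cells. Color the heavy cells by Lemma \ref{cell}(a), (b) or (d).

To make the colors agree, go around the layer and exchange $3$ and $4$ in a cell when necessary. We close up at a flexible heavy cell, using the two choices in Lemma \ref{cell}(b). If $F\neq\emptyset$, we leave the cells containing $F$ unchanged and close up in this way between any two consecutive ones.
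\end{proof}

\begin{lemma}\label{glue}
Let $H'$ be obtained from $H$ by peeling one or more disjoint layers, and let $\varphi$ be a good coloring of $H'$. Declare each cap low or high according to $\varphi$, and assume that the cells are colored as in Lemma \ref{round}. Then $H$ has a good coloring that keeps all high colors in the cells, and keeps each vertex of $H'$ low or high as in $\varphi$.
\end{lemma}

\begin{proof}
In a cell with a low cap, exchange $1$ and $2$ if necessary to agree with $\varphi$. The high vertices of $B'$ are restricted in $H'$. Switch their components so that each high cap has its color from its cell, and each high plain vertex differs from its joint.

A low cap is clean in its cell, a high cap is clean in $H'$, and a joint is clean in one of its cells. So we obtain a coloring of $H$. A low component that meets $B$ lies in one cell and avoids its cap. No two low components of $H'$ become joined. The high components of $H'$ that become joined contain no restricted vertices other than those on the cycles $B'$. Hence the coloring is good.
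\end{proof}

\begin{lemma}\label{step}
Let $Z$ be a set of boundary vertices of $H$, and let $H'$ be obtained by peeling a layer at $B$. Assume that each cell contains at most one vertex of $Z$ other than its joints, that at most one of these vertices is exceptional, and that at least two cells are unloaded. Let $z$ be the cap of any unloaded cell. If $(H',(Z\setminus V(B))\cup\{z\})$ is solvable, then so is $(H,Z)$.
\end{lemma}

\begin{proof}
As $z$ is free in $H'$, its cell is light. Take as the only heavy cell the cell with an exceptional vertex of $Z$, if there is one, and a second unloaded cell otherwise. Apply Lemmas \ref{round} and \ref{glue}.
\end{proof}

The hypotheses of Lemma \ref{step} hold if $Z\cap V(B)=\emptyset$. They also hold if $|Z\cap V(B)|=1$ and the layer has at least three cells. In these cases we call the caps of unloaded cells \emph{eligible}. All caps but at most one are eligible.

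\section{Proof of Theorem \ref{tech}}

Suppose the theorem fails, and choose a counterexample $(H,Z)$ with $k$ minimum, and then with $|V(H)|$ minimum. By Lemma \ref{three}, $H$ is not a disc, so $k\ge1$. By Lemma \ref{triangle}, every triangle of $H$ bounds a face. Put $R=10^5$.

There is a layer at each boundary cycle $B$. To see this, temporarily close $B$ with a cone, apply Observation \ref{exist}(2) to its apex with $\rho=2$, and then apply Observation \ref{exist}(1). These layers are disjoint. Each has at least three cells, since its joints and caps form a non-contractible cycle. Let $H^-$ be obtained by peeling all of them. We name the pairs so that the boundary cycles of $H^-$ have restricted pair $\{1,2\}$.

Let $P=v_0v_1\ldots v_\ell$ be a shortest essential walk in $H^-$.

\begin{claim}
$M-2\le \ell<M$.
\end{claim}

\begin{proof}
Adding an edge at each end of $P$ gives an essential walk in $H$, so $\ell\ge M-2$. If $\ell\ge M$, then by minimality the theorem applies to $H^-$ with one eligible cap on each boundary cycle. Then $(H,Z)$ is solvable by Lemma \ref{step}.
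\end{proof}

Let $\tilde H$ be the universal cover of $H$. The lifts of the boundary cycles of $H^-$ are called \emph{lines}.

\begin{claim}\label{cover}
Distinct lines are at distance at least $\ell$ in $\tilde H$, and so are distinct lifts of $P$. If a lift of $P$ goes from a line $L$ to a line $L'$, then its vertex $v_i$ has distance $i$ from $L$, distance $\ell-i$ from $L'$, and distance at least $\ell/2$ from every other line.
\end{claim}

\begin{proof}
A path between distinct lines contains a lift of an essential walk of $H^-$. A path of length $t$ between distinct lifts of $P$ yields a non-contractible closed walk of length at most $t+\ell$, so $t\ge 2M-\ell$. The last statement follows from the first by the triangle inequality.
\end{proof}

In particular, $P$ is a shortest path between its ends, and $v_i$ has distance $\min\{i,\ell-i\}$ from the boundary of $H^-$.

Since $\ell>100R$, we can write $\ell=1+\sum_{i=1}^m(2R_i+1)$ with $m\ge3$ and $R\le R_i\le2R$. Accordingly, write
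\[P=c_0P_1c_1P_2\ldots P_mc_m,\]
where each $c_i$ is an edge and $P_i$ is a path of length $2R_i$ with middle vertex $s_i$.

Delete each $s_i$, so that its neighbors form a new boundary cycle. Starting from this cycle, peel $R_i-1$ successive layers inside the disc given by Observation \ref{exist}(2) with $\rho=R_i$. Choose the first restricted pair so that the last cycle has restricted pair $\{1,2\}$. The last cycle consists of vertices at distance $R_i$ from $s_i$, and it bounds a disc that meets $P$ exactly in $P_i$. These discs are disjoint from each other and from the boundary of $H^-$. Let $K$ be the surface that remains.

\begin{claim}\label{reduce}
It suffices to find a good coloring of $K$ in which every boundary cycle contains a free eligible cap of the last layer peeled there.
\end{claim}

\begin{proof}
We apply Lemma \ref{step} to each layer, choosing eligible caps arbitrarily except in the last layers. No vertex is prescribed in the first layer around $s_i$. In each later layer, the cycle of joints and caps meets $P$ on both sides of $s_i$, at distance at least $2$ from $s_i$. So that cycle has length at least $8$, and the layer has at least four cells.

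To restore $s_i$, switch its restricted neighbors to one color of their pair and give $s_i$ the other. The components joined at $s_i$ contain no other restricted vertices, so the coloring stays good.
\end{proof}

Cut $K$ along $c_0,\ldots,c_m$, and call the result $K_0$. It is homeomorphic to $H^-$ cut along $P$. Each $c_i$ gives two boundary edges, called \emph{anchors}. A boundary cycle of $K_0$ is \emph{new} if it contains anchors, and \emph{old} otherwise. The anchors divide each new cycle into at least four paths, called \emph{arcs}. If a good coloring of $K_0$ gives color $3$ to all ends of anchors, then it defines a good coloring of $K$.

\begin{claim}\label{local}
Let $Q$ be a walk in $K_0$ with both ends on the boundary, and assume that $Q$ is homotopic in $H$ to a walk of length $t$. If $t<\ell/2-4R$, then $Q$ is homotopic in $K_0$ to a walk in the boundary. If $t\le 2R$, this walk can be chosen to traverse at most one anchor.
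\end{claim}

\begin{proof}
Call a lift of $P$, together with the lifts of the $m$ discs along it, a \emph{chain}. The chains are disjoint, and they cut the preimage of $H^-$ into simply connected regions covering the components of $K_0$. Each region meets a line in at most one interval, and meets a chain along at most one side.

Lift $Q$ to such a region. Its ends are at distance at most $t$ in $\tilde H$, and each lies on a line or within distance $2R$ of a lift of $P$. By Claim \ref{cover}, they lie on the same line, or on the same chain, or on a chain and one of its two end lines. In each case they lie on the same boundary component of the region. This proves the first statement.

For the second, consider a chain from $L$ to $L'$, and list $L$, the $m$ disc boundaries and $L'$ in order. The distances from $L$ of vertices on non-consecutive members of this list differ by more than $2R$. So the ends of the lift lie on the same arc or on consecutive arcs.
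\end{proof}

\begin{claim}\label{rays}
For each new cycle $B$ there are a cycle $\Lambda$, whose vertices have distance $5$ from $B$ in $K_0$, and an annulus between $B$ and $\Lambda$. Moreover, there are paths of length $5$ from $B$ to $\Lambda$, called \emph{rays}, such that
\begin{enumerate}[label=(\arabic*)]
\item $1000$ rays start on each arc, and these are pairwise at distance at least $10$ in $H$;
\item any two rays are at distance at least $3$ in $K_0$.
\end{enumerate}
\end{claim}

\begin{proof}
By Claim \ref{local}, no other boundary cycle is within distance $10$ of $B$. For each vertex within distance $5$ of $B$, fix a shortest path to $B$, and label the vertex by the arc where this path ends. By Claim \ref{local}, adjacent vertices have equal or consecutive labels. The same claim shows that a cycle whose labels wind $n$ times around $B$ is freely homotopic to $B^n$.

The parity of $n$ is the parity of the number of edges joining two fixed consecutive labels. So it is additive under symmetric difference. It is odd for $B$, and even for a triangle because there are at least four arcs. Take the symmetric difference of the boundaries of all faces that have a vertex within distance $4$ of $B$. It consists of $B$ and edge-disjoint cycles at distance $5$. One of these cycles, $\Lambda$, has odd $n$. If the component of $K_0$ is a disc, then $B$ and $\Lambda$ clearly bound an annulus. Otherwise they do so because $\Lambda$ is a simple closed curve homotopic to an odd power of $B$; see \cite{Epstein}.

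Let $A$ be an arc. As $n\ne0$, some subpath $W$ of $\Lambda$ has its inner vertices labeled $A$, and its ends labeled by the two arcs next to $A$. Extend $W$ to $B$ along the fixed paths. By Claim \ref{local}, the ends of a lift of this walk are at distance more than $2R$ in $\tilde H$. So the lift of $W$ has inner vertices at distances $20,40,\ldots,60000$ from its first vertex. Since non-contractible cycles are long, the corresponding $3000$ vertices of $W$ are pairwise at distance at least $20$ in $H$. Their fixed paths are candidate rays for $A$, pairwise at distance at least $10$.

Now choose $1000$ candidates for each arc in turn. A ray of another arc is within distance $2$ in $K_0$ of at most one candidate for $A$. By Claim \ref{local}, this happens only if that arc is next to $A$. So at most $2000$ candidates are excluded.
\end{proof}

The annuli of different new cycles are disjoint. All further layers are taken inside these annuli, at all new cycles simultaneously. Number the rays of each arc $1,\ldots,1000$ in order.

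We now choose a set $Z_0$ consisting of one eligible cap from each boundary cycle of $K$. On an old cycle the choice is arbitrary. Any other boundary cycle of $K$ contains an arc. A subpath of this arc without caps has all its vertices adjacent in $H$ to one joint, so it meets at most one ray. Hence there are two caps from ray $600$ to ray $603$, and we choose an eligible one. Let $Z^*$ be the part of $Z_0$ on old cycles.

Peel a layer at each new cycle to obtain $K_1$, and peel once more to obtain $K_2$. For a new cycle $B$, let $B_1$ and $B_2$ be the resulting cycles. The vertices of $B_j$ have distance $j$ from $B$, so each ray meets $B_j$ exactly once. A ray that meets a cell must leave it through a joint or the cap on its way to $\Lambda$. Therefore
\begin{equation}\label{one}
\text{every cell meets at most one ray.}
\end{equation}

In the first layer, consider the cells containing anchors and, for each arc, cells containing the first vertices of rays $200$, $400$ and $800$. Let $Z_1$ be the set of their caps.

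\begin{claim}\label{first}
It suffices to show that $(K_1,Z_1\cup Z^*)$ is solvable.
\end{claim}

\begin{proof}
In the first layer, call a cell heavy if it contains an anchor or is loaded by $Z_0$. For each arc, also call one cell at ray $300$ heavy; it is flexible. If $Z_1$ is free, the chosen cells at rays $200$, $400$ and $800$ are light, and the cells containing anchors have low caps. By \eqref{one}, Lemma \ref{round} applies with $F$ the set of anchors. Lemma \ref{glue} gives a good coloring of $K_0$ in which $Z_0$ is free and all ends of anchors have color $3$. Now use Claim \ref{reduce}.
\end{proof}

It remains to get rid of the many prescribed vertices in $Z_1$. For each arc and each $j\in\{100,300,500,700,900\}$, take four consecutive cells of the second layer, starting with one that meets ray $j$. We call them a \emph{window}.

A chord of $B_2$ in $K_2$ bounds a disc together with a subpath of $B_2$, on the side away from $\Lambda$. We say that it \emph{cuts off} the inner vertices of that subpath. Such discs are nested or have disjoint interiors, and each meets at most one ray. A chord is \emph{maximal} if its disc is. The ends of a maximal chord are not cut off by any chord. A vertex of $B_2$ is \emph{tight} if it is cut off by a maximal chord and is adjacent to both ends of that chord.

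\begin{claim}\label{window}
Assume that the caps $w_1,w_2,w_3,w_4$ of a window are all tight. For $i=2,3$, let $p_i$ and $q_i$ be the predecessor and successor of $w_i$ on $B_2$. Then $p_i,q_i$ are plain, and $p_iw_iq_i$ is a face. Moreover, the neighbors of $p=p_3$ on $B_2$ are
\begin{enumerate}[label=(\arabic*)]
\item $p_2,w_2,w_3,q_3$, if $p=q_2$;
\item $p^-,w_3,q_3$ otherwise, where the predecessor $p^-$ of $p$ is plain and has the same joint as $p$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $ab$ be the maximal chord cutting off $w_i$, with $a$ before $w_i$. As $w_{i-1}$ is tight, it is not $a$. Nor is it cut off by $ab$, since then the edges $w_{i-1}b$ and $aw_i$ would cross. So $a$ lies strictly between $w_{i-1}$ and $w_i$, and is plain. The triangle formed by $a$, its joint and $w_i$ is a face, so $a=p_i$. Similarly $b=q_i$ is plain.

No chord at $p$ cuts off $p_2$, $q_2$ or $q_3$. If $p\ne q_2$, a chord from $p$ to a plain vertex between $w_2$ and $p$ would form a non-facial triangle with their joint. This gives the list of neighbors.
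\end{proof}

In each window, apply the first of the following rules that is possible.
\begin{enumerate}[label=(R\arabic*)]
\item If one of its cells has non-adjacent joints, do nothing.
\item If one of its caps is not tight, choose such a cap.
\item Otherwise, in the notation of Claim \ref{window}, delete $p$ and $w_3$ from $K_2$. If $p=q_2$, delete $w_2$ as well.
\end{enumerate}
Let $Z_2$ be the set of caps chosen in (R2), and let $K_2^*$ be what remains of $K_2$. By Claim \ref{window}, it is a triangulated surface whose boundary runs through the remaining neighbors of each deleted vertex $p$. We keep the restricted pairs of $K_2$.

\begin{claim}\label{second}
If $(K_2^*,Z_2\cup Z^*)$ is solvable, then so is $(K_1,Z_1\cup Z^*)$.
\end{claim}

\begin{proof}
For this proof, name the pairs so that $B_1$ has restricted pair $\{1,2\}$. Take a good coloring of $K_2^*$ in which $Z_2\cup Z^*$ is free. Declare the deleted caps low, and the other caps according to this coloring. Then every window contains a light cell.

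Call a cell of the second layer heavy if it is loaded by $Z_1$. For each arc, also call one cell at ray $600$ heavy; it is flexible. By \eqref{one}, no cell contains two vertices of $Z_1$, and a window lies between any two consecutive heavy cells. Color the cells by Lemma \ref{round}, and combine the colorings as in the proof of Lemma \ref{glue}. Only the windows treated by (R3) need attention.

In such a window, the third cell has adjacent clean joints, so its joints have different colors. The same holds for the second cell if $p=q_2$. Give $p$ the high color different from that of its joint. If $q_3$ is high, it has been made different from its own joint, and hence from $p$. The same holds for $p_2$ if $p=q_2$. The high neighbors of $p$ outside $B_2$ are restricted in $K_2^*$ and have no neighbors on $B_1$, so we switch them to differ from $p$.

Thus only $p^-$ can have the color of $p$. In that case $p^-$ is clean in $K_2^*$ and differs from its joint, so the edge $pp^-$ is allowed. Finally, a deleted cap is adjacent only to two joints, to $p$ and to one more vertex. Give it a low color different from the color of that vertex. This joins no low components, and the resulting coloring of $K_1$ is good.
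\end{proof}

Peel a layer of $K_2^*$ in each annulus. Statement \eqref{one} holds for this layer too, for the same reason. So the vertices of $Z_2$ lie in distinct cells, and many cells are unloaded. Since the disc of a chord meets at most one ray, the deletions in other windows have not changed the chords that cut off a vertex of $Z_2$. Hence these vertices are still not tight. An exceptional vertex is tight, because the edge between the joints of its cell is a maximal chord. So no vertex of $Z_2$ is exceptional.

By Lemma \ref{step}, we may therefore replace $Z_2$ by a single vertex in each annulus. Apply Lemma \ref{step} once more in each annulus. The layer used has at least three cells, since its cycle of joints and caps meets every ray. We reach a surface $K_4$ with one prescribed vertex on each boundary cycle. Four layers have been peeled at the new cycles and none at the old ones, so all restricted pairs are $\{1,2\}$.

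The surface $K_4$ is homeomorphic to $H^-$ cut along the essential path $P$. So each of its components has Euler characteristic at least $\chi(H)+1$. Its non-contractible cycles are non-contractible in $H$, as the regions in the proof of Claim \ref{local} are simply connected. An essential walk of $K_4$ extends by at most five edges at each end to an essential walk of $K_0$. By Claim \ref{local}, its length is at least
\[\ell/2-4R-10\ge M/3.\]
By the minimality of $k$, the theorem applies to every component of $K_4$. Thus $(K_2^*,Z_2\cup Z^*)$ is solvable. By Claims \ref{second} and \ref{first}, so is $(H,Z)$, a contradiction. This proves Theorem \ref{tech}.

\begin{proof}[Proof of Theorem \ref{main}]
For the sphere, use Lemma \ref{three}. Otherwise, we may assume that the graph $G$ is a triangulation. Indeed, add long paths until every face is a disc bounded by a cycle, and fill each face with many nested antiprisms and a cone. This creates no short non-contractible cycle.

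Let $M=10^7\cdot3^g$, let $C$ be a shortest non-contractible cycle, and let $s\in V(C)$. Suppose that a cycle $C'$ bounds a disc containing $s$, and has distance at least $j\ge1$ from $s$. The subpath of $C$ through $s$ in this disc has length at least $2j$, and is homotopic to both subpaths of $C'$ between its ends. By the minimality of $C$, the length of $C'$ is at least $4j$.

Delete $s$ and peel $M-1$ layers, using Observation \ref{exist}. Every layer after the first has at least four cells. The resulting surface $H$ has one boundary cycle, and $\chi(H)=1-g$. A non-contractible cycle of $H$ is non-contractible in $G$ or bounds a disc containing $s$, so it has length at least $2M$.

Suppose a shortest essential walk $Q$ of $H$ has length less than $M$. It is then a path meeting the boundary only in its ends. Joining its ends to $s$ gives a closed walk of length less than $3M$, which is contractible. So $Q$ cuts off a disc from $H$, a contradiction.

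Thus Theorem \ref{tech} applies to $H$. As in Claim \ref{reduce}, Lemma \ref{step} carries the coloring back through the layers, and it extends to $s$. The monochromatic edges form the required matching.
\end{proof}

\section{Proof of Lemmas \ref{three}, \ref{triangle} and \ref{cell}}\label{planar}

A \emph{bridge} of a cycle $T$ in a graph $J$ is a chord of $T$, or a component of $J-V(T)$ together with its edges to $T$. Its \emph{attachments} are its vertices on $T$. We use the Three Edge Lemma of Thomas and Yu \cite{TY} and Sanders \cite{Sanders}.

\begin{theorem}\label{TEL}
Let $J$ be a $2$-connected plane graph with outer cycle $C$. Any three edges of $C$ lie on a cycle $T$ such that every bridge of $T$ has at most three attachments, and every bridge containing an edge of $C$ has at most two.
\end{theorem}

Whenever we combine colorings of subgraphs below, we first exchange the colors within a pair, if necessary, so that they agree on common vertices.

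\begin{lemma}\label{edge}
Let $pq$ be a boundary edge and $w$ a boundary vertex of a plane graph $D$. Then $D$ has
\begin{enumerate}[label=(\roman*)]
\item a good coloring in which $p,q$ are high and clean;
\item a good coloring in which $p,q$ have color $3$ and $w$ is high.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemmas \ref{three}, \ref{triangle} and \ref{edge}]
We use induction on the number of non-boundary vertices.

We begin with Lemma \ref{triangle}. We may assume that $D$ is a triangulation with an interior vertex. After permuting the colors, its boundary is $pqr$, where $p,q$ are high and $r$ has color $1$. The graph $D-r$ has fewer non-boundary vertices. Color it by Lemma \ref{edge}, and switch all low boundary vertices to color $2$.

Next consider Lemma \ref{three}, which is trivial for at most two vertices. By adding edges, we may assume that $D$ is a near-triangulation with the same boundary vertices. By Lemma \ref{triangle}, we may assume that every triangle bounds a bounded face. Let $D^+$ be obtained by adding a vertex $o$ adjacent to the whole boundary. Its dual $J$ is cubic and $3$-connected. Apply Theorem \ref{TEL}, with $C$ the cycle around $o$, to get a cycle $T$ through the duals of the edges $ov$ for $v\in S$. Call a vertex of $D^+$ low if it is on the same side of $T$ as $o$, and high otherwise. Then $S$ is high.

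Let $X$ be a component of $J-V(T)$. At least three edges leave $X$, and they end at distinct vertices of $T$ because $J$ is cubic. So there are exactly three, and the bridge of $X$ contains no edge of $C$. Hence $X$ consists of the faces inside a triangle of $D$, and is a single face.

A cycle of $D^+$ that is all low or all high is not crossed by $T$, so one of its sides lies in such a component $X$. It is therefore a facial triangle of $D$. In particular, no low cycle passes through $o$, so no low component of $D$ has two boundary vertices. Root each low component at its boundary vertex if it has one, root the component of $s$ at $s$, and root all other low and high components arbitrarily. Their blocks have at most three vertices. In each block, give the vertices other than the one nearest the root the color opposite to it within the pair. This is a coloring in which all roots are clean, as required.

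Finally, Lemma \ref{edge} follows from Lemma \ref{three}. For (i), add a boundary vertex $z$ adjacent to $p$ and $q$, and take $S=\{p,q,z\}$ and $s=p$. Then $q$ and $z$ have the same color, so $q$ is clean once $z$ is deleted. For (ii), contract $pq$, take the new vertex as $s$, and include $w$ in $S$.
\end{proof}

\begin{lemma}\label{cuts}
If $D$ is connected in Lemma \ref{three}, then every vertex that separates two vertices of $S$ can also be made high.
\end{lemma}

\begin{proof}
Suppose $v\notin S$ is such a vertex. It is a boundary vertex. Write $D=D_1\cup D_2$, where $D_1,D_2$ are connected, share only $v$, and both meet $S$, with $s\in D_1$. Apply induction to $D_i$ and the set $(S\cap V(D_i))\cup\{v\}$, keeping $s$ clean in $D_1$ and $v$ clean in $D_2$.
\end{proof}

\begin{lemma}\label{low}
Let $r^-,r,r^+$ be consecutive boundary vertices of a near-triangulation $D$, and let $w\neq r$ be a boundary vertex. Then $D$ has a good coloring in which $r$ is low, the vertices $r^-,r^+,w$ are high, and a prescribed one of these three is clean.
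\end{lemma}

\begin{proof}
Apply Lemma \ref{cuts} to $D-r$ with $S=\{r^-,r^+,w\}$. Every other boundary vertex of $D$ adjacent to $r$ separates $r^-$ from $r^+$, so it is high. All neighbors of $r$ are boundary vertices of $D-r$. Switch the low ones to color $2$, and give $r$ color $1$. The low component of $r$ contains no other boundary vertex of $D$.
\end{proof}

A \emph{core} of a near-triangulation is an induced cycle of boundary vertices. Each boundary edge lies on a core. The \emph{flap} of an edge $e$ of a core is the near-triangulation cut off by $e$ on the side away from the core. If $e$ is a boundary edge, its flap is just $e$. In the next two lemmas, goodness refers to the boundary vertices of $D$.

\begin{lemma}\label{core}
Let $\Phi$ be a core of a near-triangulation $D$, with at least one vertex inside. Let $F$ consist of two or three edges of $\Phi$, all on the boundary of $D$. Choose an end of each path of $\Phi-F$, and let $t$ be the third vertex of the bounded face on some edge of $F$. Then $D-F$ has a good coloring such that
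\begin{enumerate}[label=(\arabic*)]
\item all ends of edges of $F$ are high, and the chosen ends are clean;
\item no high component meets two paths of $\Phi-F$;
\item $t$ is low and clean, and its low component has no boundary vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Phi$ has no chord, the graph $I$ strictly inside $\Phi$ is connected. It contains the set $S$ of third vertices of the bounded faces on $F$. Color $I$ by Lemma \ref{cuts} with the two pairs exchanged, keeping $t$ clean. Thus $S$ and all vertices separating it are low. The high vertices of $I$ with a neighbor on $\Phi$ are clean and lie in distinct high components.

Let $z$ be a high vertex of $I$ with at least two neighbors on $\Phi$. Its edges to $\Phi$ divide the inside of $\Phi$ into sectors. Since $z$ neither belongs to $S$ nor separates it, one sector contains all of $F$. The other sectors, together with their flaps, form a cell $D_z$ with cap $z$. Any two such cells are nested or have disjoint interiors. Keep the maximal ones, and erase all colors in them except those of their caps.

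Each path of $\Phi-F$ is now divided into \emph{links}, namely maximal cells and single edges with their flaps. Color the links in order, starting from the chosen end. For a flap, use Lemma \ref{edge}(i). For a cell, use Lemma \ref{three} on its cap and joints, keeping clean the joint nearer the chosen end. Then switch high components of $I$ so that each maximal cap has its new color, and each remaining high vertex with one neighbor on $\Phi$ differs from that neighbor.

The caps are clean in $I$, and a vertex shared by two links is clean in the later one. So this is a coloring, and (1) holds. Each low component lies in one link or in what remains of $I$, which gives goodness and (3). Each high component of $I$ is attached to at most one path, which gives (2).
\end{proof}

\begin{lemma}\label{split}
Let $D$ be a near-triangulation whose triangles all bound bounded faces. Let $\Phi$ be a core, $r\in V(\Phi)$, and let $pq$ be an edge of the path $\Phi-r=a\ldots pq\ldots b$. Let $r^-$ and $r^+$ be the boundary neighbors of $r$ in the flaps of $ra$ and $rb$, respectively, and let $w\ne r$ be a boundary vertex in the flap of $rb$. Choose
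\[s_1\in S_1=\{p,r^-\},\qquad s_2\in S_2=\{q,r^+,w\}.\]
Delete the edge $pq$ and the vertices of its flap other than $p,q$. The remaining graph has a good coloring in which $r$ is low, $S_1\cup S_2$ is high, $s_1$ and $s_2$ are clean, and no high component meets both $S_1$ and $S_2$.
\end{lemma}

\begin{proof}
First leave out the flaps of $ra$ and $rb$, apart from these two edges. If $\Phi$ is a triangle, only the path $prq$ remains, and we make $r$ low and $p,q$ high. Otherwise, add an edge $ab$ outside $r$, and apply Lemma \ref{core} to the core $\Phi-r+ab$, with $F=\{ab,pq\}$ and $t=r$. On the first path choose the end $p$ if $s_1=p$, and the end $a$ otherwise. On the second, choose $q$ if $s_2=q$, and $b$ otherwise.

Now color the flaps of $ra$ and $rb$, if they are not single edges, by Lemma \ref{low} with $r$ low. In the first, keep $a$ clean if $s_1=p$, and keep $s_1$ clean otherwise. Treat the second in the same way.
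\end{proof}

By switching all high components that meet $S_2$, we can make the colors of $p$ and $q$ equal or different, as we wish.

\begin{lemma}\label{four}
Let $pq$ be a boundary edge of a near-triangulation $D$, and let $w$ be a boundary vertex not adjacent to both $p$ and $q$. Then $D$ has a good coloring in which $p,q,w$ are high and $p,q$ are clean.
\end{lemma}

\begin{proof}
By Lemmas \ref{triangle} and \ref{edge}, we may assume that triangles bound bounded faces and $w\notin\{p,q\}$. Let $\Phi$ be the core containing $pq$. There is a vertex $r\in V(\Phi)\setminus\{p,q,w\}$ such that $w$ lies in the flap of an edge of $\Phi$ at $r$. This is clear if $w\notin V(\Phi)$, and otherwise $w$ has a neighbor on $\Phi$ different from $p,q$. By symmetry, that edge is $rb$. Apply Lemma \ref{split} with $s_1=p$ and $s_2=q$, and make the colors of $p,q$ different.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cell}]
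We may assume that every triangle of $D$ bounds a bounded face, and that the joint prescribed in (a) is $y$. Unless $D$ is a triangle, contracting a boundary edge then gives a near-triangulation.

Statement (d) is trivial if $D$ is a triangle. Otherwise, contract the prescribed edge and apply Lemma \ref{low} with $r=z$, keeping the new vertex high and clean. We prove (a)--(c) in three cases.

\medskip
\noindent\textbf{Case 1.} \emph{$xy\in E(D)$.}

Here $z$ has degree $2$, and we first color $D-z$. For (a) use Lemma \ref{four}, or Lemma \ref{edge}(i) if $D-z$ is an edge. For (c) use Lemma \ref{edge}(i). For (b) use Lemma \ref{edge}(ii) to get equal colors, and Lemma \ref{three} with $S=\{x,y,w\}$ and $s=x$ to get different colors. A low cap can always be added. A high cap receives the color of $x$ if the joints differ, in which case $x$ was clean. It receives the other high color if the joints agree.

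\medskip
\noindent\textbf{Case 2.} \emph{$xy\notin E(D)$ and $z$ is low.}

Statement (a) is Lemma \ref{low}. Apply Lemma \ref{split} with $r=z$, any core $\Phi$ through $z$, and any edge $pq$ of $\Phi-z$. Then $\{r^-,r^+\}=\{x,y\}$. For (c), keep $x,y$ clean, make $p,q$ different, and color the flap of $pq$ by Lemma \ref{edge}(i). For (b), keep $p,q$ clean. Switching the high components that meet $S_2$ changes the color of exactly one joint. Both colorings extend to the flap of $pq$ by Lemma \ref{edge}.

\medskip
\noindent\textbf{Case 3.} \emph{$xy\notin E(D)$ and $z$ is high.}

For (c), let $\Phi$ be the core containing $xz$. If $y\in V(\Phi)$, let $r$ be the neighbor of $y$ on $\Phi$ other than $z$. Otherwise, let $r$ be the neighbor of $z$ on $\Phi$ other than $x$. Apply Lemma \ref{split} with $p=s_1=x$, $q=z$ and $w=s_2=y$, and make $x,z$ different. Both joints are clean, and so they have the same color.

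This is one of the colorings required in (b). For the other, contract $xz$ to a vertex $x^*$ and apply Lemma \ref{edge}(i) to $x^*y$.

For (a), make the same contraction and apply Lemma \ref{four} to $x^*y$ and $w$. This succeeds unless $w\notin\{x,y\}$ is adjacent to $y$ and to one of $x,z$.

If $wz\in E(D)$, apply Lemma \ref{edge}(ii) to the side of $wz$ containing $x$, so that $w,z$ have color $3$ and $x$ is high. Give $y$ color $4$, and color the part cut off by $wy$ using Lemma \ref{edge}(i).

Otherwise, $xzyw$ is a core, and it has a vertex inside. Apply Lemma \ref{core} to the near-triangulation that it bounds, with $F=\{zy,yw,wx\}$. Then $x,z$ differ, and we switch the components of $y$ and $w$ so that the $4$-cycle is properly colored. The vertex $y$ is clean. Color the flaps of $xw$ and $wy$ by Lemma \ref{edge}(i).
\end{proof}

\end{document}
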